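# Bochner–Riesz summability on manifolds with ends: the sharp range at high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, He, Sikora and Yan determined the range of Bochner–Riesz summability for a one-dimensional model of manifolds with ends, and asked when their conditions are sufficient on genuine manifolds. We answer this for warped product ends of polynomial growth. Let $N$ be the dimension, let $D$ and $d$ be the largest and smallest end dimensions, and put $\alpha=|1/p-1/2|$. If the trapping is mild and $D-d>(N-1)/2$, then for every $p\neq2$ summability holds if and only if $\delta>N\alpha-1/2$ and $\delta\ge(D-d)\alpha$. For smaller $D-d$ it suffices to add the condition $\delta>(N-1)\alpha/2$, which in general cannot be lowered. Away from a compact set no hypothesis on trapping is needed. We also compute the critical index of a rotationally symmetric $\mathbb R^2\#\mathbb R^2$ with one neck of finite type, and obtain a sharp Hörmander-type theorem.

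## 1. Introduction

The subject of this paper is the convergence of Bochner–Riesz means on Riemannian manifolds with ends. Chen, He, Sikora and Yan [CHSY] studied two half-lines with measures $r^{d-1}dr$ and $r^{D-1}dr$, $2<d\le D$, joined at $r=1$. They proved that the means of order $\delta>0$ are uniformly bounded on $L^p$ exactly when
$$\delta>D\alpha-\tfrac12\quad\text{and}\quad\delta\ge(D-d)\alpha,\qquad \alpha:=\Big|\frac1p-\frac12\Big|. \tag{1.1}$$
Their Question Q2 asks for hypotheses under which (1.1) is sufficient on a manifold, and proposes a rotationally symmetric $\mathbb R^2\#\mathbb R^2$ as a first case.

By a *manifold with ends* we mean a complete connected Riemannian manifold $M$ of dimension $N\ge2$ which, outside a compact set $K$, is a finite disjoint union of ends
$$E_j=(r_0,\infty)\times Y_j,\qquad ds^2=dr^2+r^{2\beta_j}ds^2_{Y_j},\qquad 0<\beta_j\le1 .$$
Here the $Y_j$ are closed manifolds and $r_0\ge1$. We put $r=r_0$ on $K$. **If $N=2$ we assume that all $\beta_j=1$.** The end $E_j$ has dimension $d_j=1+(N-1)\beta_j$ at infinity, and we write
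$$D=\max d_j,\qquad d=\min d_j .$$
On radial functions on $E_j$, the non-negative Laplacian $\Delta$ is the operator $-\partial_r^2-\frac{d_j-1}{r}\partial_r$ of [CHSY]. With $Y_j=\mathbb S^{N-1}$ one obtains connected sums of model manifolds as in [GS, GIS]. Ends with $d_j\le 2$ are allowed.

Let $S_R^\delta=(1-\Delta/R^2)_+^\delta$ for $\delta\ge0$. We ask when
$$\limsup_{R\to\infty}\|S^\delta_R\|_{p\to p}<\infty. \tag{1.2}$$
For $p<\infty$ this is the usual criterion for $S_R^\delta f\to f$ in $L^p$. The infimum of such $\delta$ is the critical index $\delta_{\rm cr}(p)$.

In Euclidean space the problem was solved for $N=2$ by Carleson and Sjölin [CS], and a solution for $N=3$ is given in the recent preprint [OA]. On closed manifolds Sogge [So1] proved (1.2) for
$$\delta>\sigma:=\max\Big\{N\alpha-\frac12,\ \frac{N-1}2\,\alpha\Big\}.$$
Guillarmou, Hassell and Sikora [GHS] obtained the same range on non-trapping asymptotically conic manifolds. A manifold with two ends always has trapped geodesics, however. Spectral projection estimates on some trapping surfaces are proved in [HSTZ, Z], and non-sharp multiplier theorems for unequal ends in [CSY].

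We call $M$ *mildly trapping* if for every compact $K'\subset M$ and every $\varepsilon>0$ there is $C$ such that, for large $\lambda$,
$$\|u\|_2\le C\lambda^{\varepsilon-1}\|(\Delta-\lambda^2)u\|_2,\qquad u\in C^\infty(M),\ \operatorname{supp}u\subset K'. \tag{H}$$
This is known, with $\log\lambda$ in place of $\lambda^\varepsilon$, in the following cases.

* The trapped set is smooth and normally hyperbolic in the sense of [WZ, Theorem 1]. This includes every $M=\mathbb R\times Y$ with metric $dx^2+a(x)^2ds_Y^2$ for which the only critical point of $a$ is a non-degenerate minimum. Thus (H) occurs for all admissible $N,d,D$.
* The trapped set is hyperbolic and its topological pressure at $1/2$ is negative [NZ, Da]. To apply [Da], make the ends conic far outside $K'$.

Our main result is a complete characterisation when the end dimensions are far apart.

**Theorem 1.1.** *Let $M$ be mildly trapping with $D-d>(N-1)/2$, and let $1\le p\le\infty$, $p\ne2$. Then (1.2) holds if and only if*
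$$\delta>N\alpha-\tfrac12\quad\text{and}\quad\delta\ge(D-d)\alpha . \tag{1.3}$$

If one end is conic then $D=N$, and (1.3) is exactly the range (1.1), endpoints included. No form of the Euclidean conjecture is assumed. Theorem 1.1 follows from parts (i) and (ii) of the next result.

**Theorem 1.2.** *Let $M$ be a manifold with ends and $1\le p\le\infty$, $p\neq2$.*

*(i) Condition (1.2) implies (1.3).*

*(ii) If $M$ is mildly trapping, $\delta>\sigma$ and $\delta\ge(D-d)\alpha$, then (1.2) holds.*

*(iii) Suppose that $M$ has a simple closed geodesic along which all planes containing its tangent have the same constant negative curvature. Then (1.2) implies $\delta\ge(N-1)\alpha/2$.*

Hence a mildly trapping manifold satisfies
$$\delta_{\rm cr}(p)=\max\Big\{N\alpha-\frac12,\ (D-d)\alpha,\ \frac{N-1}{2}\,\alpha\Big\} \tag{1.4}$$
whenever $D-d\ge(N-1)/2$ or (iii) applies. For an example of the latter, take the warped product above with $a=\cosh x$ near $0$ and with $Y$ a circle or a closed hyperbolic manifold.

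The hypothesis (H) matters only on a compact set.

**Theorem 1.3.** *On every manifold with ends there is $r_2$ such that*
$$\limsup_{R\to\infty}\|S_R^\delta\mathbf 1_{\{r>r_2\}}\|_{p\to p}<\infty$$
*whenever $1\le p<2$, $\delta>\sigma$ and $\delta\ge(D-d)\alpha$.*

Our last theorem treats the case proposed in [CHSY], including degenerate necks.

**Theorem 1.4.** *Let $M=\mathbb R\times\mathbb S^1$ with metric $dx^2+a(x)^2d\theta^2$, where $a'=\pm1$ near $\pm\infty$ and $xa'(x)>0$ for $x\ne0$. Suppose that $a-a(0)$ vanishes at $0$ to finite order $n\in\{2,4,\dots\}$. Then, for $1\le p\le\infty$,*
$$\delta_{\rm cr}(p)=\max\Big\{2\alpha-\frac12,\ \Big(1-\frac1n\Big)\alpha\Big\}.$$

So the Herz range fails on these surfaces although their ends are equal. A non-degenerate neck gives $\delta_{\rm cr}(4)=1/8$, whereas $\delta_{\rm cr}(4)=0$ in the plane.

*The dimension $(N+1)/2$.* When $D=N$, formula (1.4) reads
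$$\delta_{\rm cr}=\max\{N\alpha-\tfrac12,\ (N-d_*)\alpha\},\qquad d_*=\min\{d,\tfrac{N+1}2\}.$$
The model therefore predicts the critical index of all mildly trapping manifolds with given $d$ and $D=N$ precisely when $d\le(N+1)/2$. This is also the dimension of the Nikodym sets of Minicozzi and Sogge [MS], with which the obstruction is compared in [CHSY]. Below this threshold the two lines in (1.1) meet inside the Stein–Tomas range, which explains why $L^2$ methods can give the whole answer.

We do not treat the limit $R\to0$ or product ends $\mathbb R^d\times Y$.

### 1.1. Organisation of the paper

Section 2 collects the $L^2$ theory and the local estimates. The key step is Proposition 3.1, a sharp $L^q$ bound for waves which enter an end from elsewhere. Section 4 deduces Theorems 1.2(ii) and 1.3, and Section 5 proves the upper bound in Theorem 1.4. Section 6 contains all the necessary conditions, and Section 7 the multiplier theorem.

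## 2. Preliminaries

For an exponent $q$, the numbers $\alpha$ and $\sigma$ are defined with $q$ in place of $p$. Put $q_c=2(N+1)/(N-1)$. For $q\ge q_c$ we have $\alpha\ge1/(N+1)$ and $\sigma=N\alpha-1/2$. The number $\varepsilon>0$ is arbitrary, and implicit constants may depend on it. The constant $\lambda_0$ is large and depends only on $M$.

### 2.1. Finite propagation and spectral clusters

If $H$ is even and $\operatorname{supp}\widehat H\subset[-T,T]$, then $H(\sqrt\Delta)$ enlarges supports by at most $T$. Moreover $|B(x,t)|\lesssim t^N$, and $\|(1+\Delta/R^2)^{-N}\|_{1\to2}\lesssim R^{N/2}$ for $R\ge1$. A dyadic decomposition of $\widehat H$, as in [CGT], therefore gives
$$\sup_{R\ge1}\|H(\sqrt\Delta/R)\|_{p\to p}\le C_H,\qquad 1\le p\le\infty, \tag{2.1}$$
for even Schwartz functions $H$, where $C_H$ is a Schwartz seminorm.

Write $\Pi_{\lambda,T}=\mathbf 1_{[\lambda,\lambda+1/T)}(\sqrt\Delta)$.

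**Lemma 2.1.** *Let $q\ge q_c$, $0<\ell\le T$ and $\lambda\ell\ge1/4$. Suppose that $\ell\le1$, or that $U\subset E_j$ and $\ell\le r^{\beta_j}$ on $U$. Let $U^*$ be the $\ell/2$-neighbourhood of $U$. Then*
$$\|\mathbf 1_U\Pi_{\lambda,T}\|_{2\to q}\lesssim\lambda^\sigma\ell^{-1/2}\|\mathbf 1_{U^*}\Pi_{\lambda,T}\|_{2\to2}.$$

*Proof.* Take a Schwartz function $\eta\ge0$ with $\eta\ge1$ on $[0,1]$ and $\widehat\eta$ supported close to $0$. Put $P=\sum_\pm\eta(\ell(\pm\sqrt\Delta-\lambda))$. Then $\mathbf 1_UP=\mathbf 1_UP\mathbf 1_{U^*}$, and this operator depends only on the metric on $U^*$.

The metrics $\ell^{-2}ds^2$ have uniformly bounded $C^\infty$ geometry on $U^*$. Sogge's cluster estimate is local and holds under bounded geometry ([So2], [GHS, Theorem 1.3(D)]). After rescaling it gives
$$\|\mathbf 1_UP\|_{2\to q}\lesssim\ell^{-N\alpha}(\lambda\ell)^\sigma=\lambda^\sigma\ell^{-1/2}.$$
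Finally, $P\ge1$ on the range of $\Pi_{\lambda,T}$. ∎

### 2.2. Resolvent estimates

We start with an inequality of Morawetz type.

**Lemma 2.2.** *Let $\lambda\ge1$, $\kappa\in[-1,1]$, $u\in\operatorname{Dom}\Delta$ and $f=(\Delta-\lambda^2-i\kappa)u$. For $\rho\ge4r_0$,*
$$\frac1\rho\int_{\rho<r\le2\rho}(|\nabla u|^2+\lambda^2|u|^2)\lesssim\int|f|(|\nabla u|+\lambda|u|)+\int_{r>\rho/4}r^{-3}|u|^2 .$$

*Proof.* Let $\vartheta$ be smooth, zero on $(0,1/4]$ and constant on $[8,\infty)$, with $\vartheta'>0$ in between. Put $X=\vartheta(r/\rho)\partial_r$. The tensor $\nabla X$ is symmetric, with eigenvalues $\rho^{-1}\vartheta'(r/\rho)$ and $\beta_jr^{-1}\vartheta(r/\rho)$. So it is non-negative everywhere, and it is $\gtrsim\rho^{-1}$ for $\rho/2\le r\le4\rho$. Integration by parts gives
$$\operatorname{Re}\langle f+i\kappa u,(2X+\operatorname{div}X)u\rangle=2\int\nabla X(\nabla u,\nabla\bar u)+\frac12\int(\Delta\operatorname{div}X)|u|^2 .$$
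Here $|\Delta\operatorname{div}X|\lesssim r^{-3}$. Pairing the equation with $u$ gives
$$|\kappa|\|u\|_2^2\le\int|fu|,\qquad |\kappa|\|\nabla u\|_2^2\le2\lambda^2\int|fu|,$$
which controls the term containing $\kappa$. This proves the bound for $\nabla u$ on $\{\rho/2\le r\le4\rho\}$. To bound $\lambda u$, pair the equation with $\chi(r/\rho)u$, where $0\le\chi\in C_c^\infty(1/2,4)$ equals $1$ on $[1,2]$. ∎

For the statements which do not assume (H), we use the theorem of Cardoso and Vodev [CV, Theorem 1.1]. Its hypotheses hold on our ends, because the effective potential is a multiple of $r^{-2}$ and $-\partial_r r^{-2\beta_j}=2\beta_jr^{-1}r^{-2\beta_j}$. It gives two conclusions for $\lambda\ge\lambda_0$ and $0<|\kappa|\le1$:

* the operator $r^{-1}(\Delta-\lambda^2-i\kappa)^{-1}r^{-1}$ is bounded uniformly in $\kappa$ and locally uniformly in $\lambda$;
* for some $r_1\ge r_0$, its compression to $\{r>r_1\}$ has norm $O(\lambda^{-1})$.

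The bounds for boundary values extend off the axis by the maximum principle.

Put $\Omega=M$ if (H) is assumed, and $\Omega=\{r>r_1\}$ otherwise. Let $\omega=r^{-1}\mathbf 1_\Omega$.

**Proposition 2.3.** *Let $\lambda\ge\lambda_0$ and $R\ge8\lambda_0$.*

*(a) For $0<|\kappa|\le1$ we have $\|\omega(\Delta-\lambda^2-i\kappa)^{-1}\omega\|_{2\to2}\lesssim\lambda^{\varepsilon-1}$.*

*(b) For $T\ge1$ and $\rho\ge4r_1$,*
$$\|\omega\Pi_{\lambda,T}\|^2_{2\to2}\lesssim\lambda^\varepsilon/T,\qquad\|\mathbf 1_{\{\rho<r\le2\rho\}}\Pi_{\lambda,T}\|^2_{2\to2}\lesssim\rho/T .$$

*(c) Let $g\in L^2$. The limits $u^\pm_\lambda=\lim_{\kappa\downarrow0}\frac{\lambda}{\pi i}(\Delta-\lambda^2\mp i\kappa)^{-1}g$ exist in $L^2(M,r^{-2})$ for almost every $\lambda\in[R/4,2R]$. For bounded $G$ supported in this interval,*
$$G(\sqrt\Delta)g=\int G(\lambda)(u_\lambda^+-u_\lambda^-)\,d\lambda,\qquad\int_{R/4}^{2R}\|\omega u^\pm_\lambda\|_2^2\,d\lambda\lesssim R^\varepsilon\|g\|_2^2 .$$

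*Proof.* (a) Only the case (H) needs proof. With $u,f$ as in Lemma 2.2, put $I=\|r^{-1}(|\nabla u|+\lambda|u|)\|_2$, and let $I_e$ be the same norm over $\{r>4r_0\}$. Multiply the inequality of the lemma by $\rho^{-1}$ and sum over dyadic $\rho$. This gives
$$I_e^2\lesssim\|rf\|_2I+\lambda^{-2}I^2 .$$
Next apply (H) to $v=\chi u$, where $\chi\in C_c^\infty$ equals $1$ on $\{r\le4r_0\}$. Since $\|\nabla v\|_2\lesssim\lambda\|v\|_2+\lambda^{-1}\|(\Delta-\lambda^2)v\|_2$, we get
$$I\lesssim\lambda^\varepsilon(\|rf\|_2+I_e+\lambda^{-1}I).$$
Hence $I\lesssim\lambda^{2\varepsilon}\|rf\|_2$ for large $\lambda$. The case $\varepsilon=1/2$ fixes $\lambda_0$ and covers bounded ranges of $\lambda\ge\lambda_0$.

(b) The first bound follows from (a) and Stone's formula. For the second, apply Lemma 2.2 with $\kappa=0$ to $u$ in the range of $\Pi_{\lambda,T}$. Then $\|f\|_2\le3\lambda T^{-1}\|u\|_2$, and the first bound controls the last term.

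(c) Put $P=\mathbf 1_{[R/8,4R]}(\sqrt\Delta)$. By (b), $\|\omega P\mathbf 1_J(\Delta)\|^2_{2\to2}\lesssim R^{\varepsilon-1}|J|$ for all intervals $J$. By Kato's theorem [RS, Theorem XIII.25], the function $z\mapsto\omega(\Delta-z)^{-1}Pg$ lies in the Hardy space $H^2$ of each half-plane, with squared norm $\lesssim R^{\varepsilon-1}\|g\|_2^2$. The function $(\Delta-z)^{-1}(1-P)g$ is holomorphic and $O(R^{-2}\|g\|_2)$ near $[R^2/16,4R^2]$. This proves the inequality.

The same argument with $r^{-1}$ in place of $\omega$, and a constant depending on $R$, shows that the limits exist on all of $M$. The identity is Stone's formula. ∎

### 2.3. The radial equation

Fix an end $E_j$ and write $\beta=\beta_j$, $Y=Y_j$. Let $(e_\mu)$ be an orthonormal basis with $\Delta_Ye_\mu=\mu^2e_\mu$, and expand $u=r^{-(d_j-1)/2}\sum v_\mu(r)e_\mu$. The equation $\Delta u=\lambda^2u$ becomes
$$v''+(\xi^2-c_jr^{-2})v=0,\qquad\xi^2=\lambda^2-\mu^2r^{-2\beta},\qquad c_j=\tfrac14(d_j-1)(d_j-3). \tag{2.2}$$

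**Lemma 2.4.** *Let $\lambda\ge\lambda_0$, $b\ge r_0$ and $\mu b^{-\beta}\le\lambda/2$. Put $\Phi(r,\mu)=\int_b^r\xi$. Every solution of (2.2) satisfies, uniformly for $r\ge b$,*
$$v=(\lambda/\xi)^{1/2}(a_+e^{i\Phi}+a_-e^{-i\Phi})+O\big(\lambda^{-1}(|a_+|+|a_-|)\big),$$
*where $|a_+|+|a_-|\approx\|v\|_{L^2(b,b+1)}$.*

*Proof.* This is the Liouville–Green approximation. The function $y=\xi^{1/2}v$ solves $y_{\Phi\Phi}+(1+\phi)y=0$, where
$$\int|\phi|\,d\Phi\le\int_b^\infty\Big(\frac{|c_j|}{r^2\xi}+\xi^{-1/2}|(\xi^{-1/2})''|\Big)dr\lesssim\lambda^{-1}.$$
Variation of constants gives the expansion. The functions $e^{\pm i\Phi}$ are almost orthogonal on $(b,b+1)$, which gives the last assertion. ∎

### 2.4. Two semiclassical estimates

**(S1)** Let $b$ range over a bounded subset of $C_c^\infty(\mathbb R)$. Let $\varphi$ be real and bounded in $C^\infty$ near $\operatorname{supp}b$, with $\varphi'\ge1/2$ and $\varphi''\ge0$ on $[0,\infty)\cap\operatorname{supp}b$. There is $\tau_0>0$ such that, for $0<h\le1$ and $|\tau|\le\tau_0$,
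$$\|b(h^2\Delta_Y)e^{-i\tau\varphi(h^2\Delta_Y)/h}\|_{L^1(Y)\to L^\infty(Y)}\lesssim h^{1-N}(1+|\tau|/h)^{-(N-1)/2}.$$
This is the short-time dispersive estimate of [BGT] and [KTZ, Section 4]. It applies because the Hessian of $\eta\mapsto\varphi(|\eta|^2)$ is at least the identity.

**(S2)** Let $P$ be a semiclassical operator on $\mathbb R^2$ with real principal symbol. Let $U$ be localised, modulo $O(h^\infty)$, in a compact subset of phase space. Suppose that there the symbol has non-zero fibre gradient on its zero set, and that the characteristic curves in the fibres have non-zero curvature. Then [KTZ, Sections 3 and 5]
$$\|U\|_q\lesssim h^{-(1/2-2/q)}(\|U\|_2+h^{-1}\|PU\|_2),\qquad6\le q\le\infty .$$

Both proofs use a WKB parametrix and stationary phase. The constants depend only on finitely many symbol seminorms and on the non-degeneracy bounds.

# Part 1. Positive estimates

## 3. Waves transmitted into an end

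A wave which has crossed the compact part has angular frequency $O(\lambda)$, however far it then travels. It therefore evolves along the end like a Schrödinger wave on $Y$, with time variable $\int r^{-2\beta}dr$. We combine this observation with Kato smoothing, a device familiar from Strichartz estimates in the presence of trapping [BGH].

Put $\Lambda=2(r_1+3)$, and fix $r_2\ge8r_1$ with $\Lambda r_2^{-\beta_j}\le1/4$ for all $j$. From now on $\rho$ and $\rho'$ range over $\{r_2,2r_2,4r_2,\dots\}$. Set
$$A_j(\rho)=E_j\cap\{\rho<r\le2\rho\},\qquad\gamma=\max\Big\{\frac12-d\alpha,\ \frac12-\frac{N+1}2\alpha,\ 0\Big\}.$$

**Proposition 3.1.** *Let $2\le q\le\infty$ and $R\ge8\lambda_0$. Let $G$ be bounded and supported in $[R/4,2R]$. If $g\in L^2(M)$ vanishes on $E_j$, then*
$$\|G(\sqrt\Delta)g\|_{L^q(A_j(\rho))}\lesssim R^{\sigma+\varepsilon}\rho^\gamma\|G\|_2\|g\|_2 .$$

*Proof.* Let $u=u_\lambda^\pm$, which solves $\Delta u=\lambda^2u$ on $E_j$. By Proposition 2.3(c) and the Cauchy–Schwarz inequality, it suffices to prove
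$$\|u\|_{L^q(A_j(\rho))}\lesssim\lambda^\sigma\rho^\gamma\|u\|_{L^2(r_1<r<r_2+1)} . \tag{3.1}$$
Normalise the last norm to be $1$. Both $\sigma$ and $\gamma$ are affine in $1/q$ for $2\le q\le q_c$. By Hölder's inequality we need only consider $q=2$ and $q\ge q_c$. Write $v=\sum v_\mu e_\mu=v^{\rm high}+v^{\rm low}$, according as $\mu>\Lambda\lambda$ or $\mu\le\Lambda\lambda$.

*High modes.* We first work at $z=\lambda^2\pm i\kappa$, before taking the limit. On $(r_1,r_1+3)$ we have $v_\mu''=Vv_\mu$ with $\operatorname{Re}V\approx|V|\approx\mu^2$. Thus $(|v_\mu|^2)''\gtrsim\mu^2|v_\mu|^2$, and so
$$\|v_\mu\|_{H^1(r_1+1,r_1+2)}\lesssim e^{-c\mu}\|v_\mu\|_{L^2(r_1,r_1+3)} .$$
Let $\chi(r)$ vanish for $r\le r_1+1$ and equal $1$ for $r\ge r_1+2$. The function $\chi r^{-(d_j-1)/2}v_\mu e_\mu$ lies in $\operatorname{Dom}\Delta$. Its image under $\Delta-z$ is supported in $\{r_1+1\le r\le r_1+2\}$ and is bounded by the last display. Apply Proposition 2.3(a) and let $\kappa\to0$, to obtain
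$$\|r^{-1}v_\mu\|_{L^2(r_1+2,\infty)}\lesssim e^{-c\mu}.$$

Put $b=r_2+\mu^{1/\beta}$. For $r_2\le r\le b$, equation (2.2) gives
$$|v_\mu(r)|\lesssim\mu^2\|v_\mu\|_{L^2(r,r+1)}\lesssim\mu^Ce^{-c\mu}.$$
Lemma 2.4 extends this bound to $r\ge b$. The eigenvalue counting function of $Y$ and the norms $\|e_\mu\|_\infty$ grow polynomially. Hence $|v^{\rm high}|\lesssim1$ for $r\ge r_2$.

*Low modes.* Apply Lemma 2.4 with $b=r_2$. It gives $\|v^{\rm low}(r)\|_{L^2(Y)}\lesssim1$, which completes the proof of (3.1) for $q=2$.

Now let $q\ge q_c$ and $h=1/\lambda$. By Bernstein's inequality, the remainder in Lemma 2.4 has $L^q(Y)$ norm $\lesssim\lambda^{(N-1)\alpha-1}\le\lambda^\sigma$. The main terms are $U(r)a$ and a similar term with the opposite phase, where $\|a\|_{L^2(Y)}\lesssim1$ and
$$U(r)=b_r(h^2\Delta_Y)e^{i\Phi(r,\sqrt{\Delta_Y})},\qquad b_r(x)=\psi(x)(1-xr^{-2\beta})^{-1/4}.$$
Here $\psi\in C_c^\infty(-1,4\Lambda^2)$ is real and equals $1$ on $[0,\Lambda^2]$.

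Introduce the variable $\tau=\int_{r_2}^rs^{-2\beta}ds$. Then
$$U(r)U(r')^*=e^{i\lambda(r-r')}(b_rb_{r'})(h^2\Delta_Y)\,e^{-i(\tau-\tau')\varphi(h^2\Delta_Y)/h}.$$
The function $\varphi(x)$ is the average of $x/(1+\sqrt{1-xs^{-2\beta}})$ over $s$ between $r'$ and $r$, with respect to $s^{-2\beta}ds$. It satisfies the hypotheses of (S1) uniformly in $r$ and $r'$. Interpolating (S1) with the $L^2$ bound gives
$$\|U(r)U(r')^*\|_{q'\to q}\lesssim\lambda^{2(N-1)\alpha}(1+\lambda|\tau-\tau'|)^{-(N-1)\alpha},\qquad|\tau-\tau'|\le\tau_0 .$$
We have $(N-1)\alpha\ge2/q$, with equality at $q_c$. Apply the $TT^*$ argument, with the Hardy–Littlewood–Sobolev inequality for $q=q_c$ and Young's inequality for $q>q_c$. On each $\tau$-interval of length at most $\tau_0$ it yields
$$\|Ua\|_{L^q(d\tau\,dy)}\lesssim\lambda^{(N-1)\alpha-1/q}=\lambda^\sigma.$$

The range $\rho<r\le2\rho$ is covered by $O(1+\rho^{1-2\beta})$ such intervals, and $dr\approx\rho^{2\beta}d\tau$ there. Collecting all the terms, we find
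$$\|u\|_{L^q(A_j(\rho))}\approx\rho^{-(d_j-1)\alpha}\|v\|_{L^q((\rho,2\rho)\times Y)}\lesssim\lambda^\sigma\rho^{-(d_j-1)\alpha}(\rho^{2\beta}+\rho)^{1/q}.$$
The two exponents of $\rho$ are $\beta(2/q-(N-1)\alpha)\le0$ and $1/2-d_j\alpha\le\gamma$. This proves (3.1). ∎

## 4. $L^p$ boundedness of the Bochner–Riesz means

Put $\Omega_2=M$ if (H) is assumed, and $\Omega_2=\{r>r_2\}$ otherwise.

**Theorem 4.1.** *Let $2<q\le\infty$, $\delta>\sigma$ and $\delta\ge(D-d)\alpha$. If $F$ is even and supported in $\{1/2\le|x|\le1\}$, then*
$$\sup_{R\ge8\lambda_0}\|\mathbf 1_{\Omega_2}F(\sqrt\Delta/R)\|_{q\to q}\lesssim\|F\|_{B^{\delta+1/2}_{2,\infty}} .$$

The function $(1-x^2)^\delta_+$ is the sum of a smooth function, covered by (2.1), and such an $F$ with $|\widehat F(t)|\lesssim(1+|t|)^{-1-\delta}$. This $F$ belongs to $B^{\delta+1/2}_{2,\infty}$. So Theorems 1.2(ii) and 1.3 follow from Theorem 4.1 and duality.

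Normalise the Besov norm to be $1$. Write $F=\sum_{k\ge0}F_k$, where the $F_k$ are the even Littlewood–Paley pieces, so that
$$\operatorname{supp}\widehat F_k\subset[-2^k,2^k],\qquad\|F_k\|_2\lesssim2^{-k(\delta+1/2)} .$$
The operator $\mathcal F_k=F_k(\sqrt\Delta/R)$ enlarges supports by at most $T=2^k/R$.

Let $\chi\in C_c^\infty(1/4,2)$ equal $1$ on $[1/3,3/2]$, and put $G_k(\lambda)=(\chi F_k)(\lambda/R)$. Every Schwartz seminorm of $(1-\chi(|\cdot|))F_k$ decreases faster than any power of $2^{-k}$. Hence (2.1) gives
$$\|\mathcal F_k-G_k(\sqrt\Delta)\|_{q\to q}\lesssim_J2^{-kJ}\qquad\text{for all }q\text{ and }J. \tag{4.1}$$
We split $\mathbf 1_{\Omega_2}\mathcal F_k=\mathcal F_k^{\rm on}+\mathcal F_k^{\rm off}$, where
$$\mathcal F_k^{\rm off}=\sum_j\mathbf 1_{E_j\cap\{r>r_2\}}\,\mathcal F_k\,\mathbf 1_{M\setminus E_j}.$$
Theorem 4.1 follows from the next two lemmas. The first uses the localisation argument of Fefferman and Stein [F].

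**Lemma 4.2.** *For every $q\in[2,\infty]$ we have $\|\mathcal F_k^{\rm on}\|_{q\to q}\lesssim2^{k(\sigma-\delta+\varepsilon)}$.*

*Proof.* For $q=2$ use $\|F_k\|_\infty\lesssim2^{-k\delta}$. By interpolation we may then assume $q\ge q_c$.

Cover $[R/4,2R]$ by consecutive intervals $I$ of length $1/T$. Then
$$\sum_I\sup_I|G_k|^2\lesssim2^k\|F_k\|_2^2+2^{-k}\|F_k'\|_2^2\lesssim2^{-2k\delta}.$$
By orthogonality and Hölder's inequality, for any sets $U$ and $V$,
$$\|\mathbf 1_UG_k(\sqrt\Delta)\mathbf 1_V\|_{q\to q}\lesssim2^{-k\delta}\Theta,\qquad\Theta:=|V|^\alpha\sup_{R/4\le\lambda\le2R}\|\mathbf 1_U\Pi_{\lambda,T}\|_{2\to q}.$$

We partition the output region into sets $U$, with corresponding input sets $V$ given by finite propagation. The sets $V$ will have bounded overlap, apart from $O(k+1)$ of them. In view of (4.1), it then suffices to show $\Theta\lesssim(RT)^{\sigma+\varepsilon}$.

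If $T\le1$, take the $U$ to be cells of size $T$, and $V$ their $T$-neighbourhoods. Lemma 2.1 with $\ell=T$ gives $\Theta\lesssim T^{N\alpha}R^\sigma T^{-1/2}=(RT)^\sigma$.

Let $T>1$. We use the inequality
$$(T\ell^{N-1})^\alpha\ell^{-1/2}\le T^\sigma. \tag{4.2}$$
It is an equality for $\ell=T$, the only case needed when $N=2$. For $N\ge3$ it holds for all $\ell\le T$, because $(N-1)\alpha\ge1/2$. There are three regions.

(a) Suppose $\rho\ge4T$. Divide $A_j(\rho)$ into cells of size $T$, and let the $V$ be their $T$-neighbourhoods. With $\ell=\min(T,\rho^{\beta_j})$ we have $|V|\approx T\ell^{N-1}$, and the overlap is bounded. Lemma 2.1 and (4.2) give $\Theta\lesssim(RT)^\sigma$.

(b) Suppose $\rho<4T$. Take $U=A_j(\rho)$ and $V=E_j\cap\{r\le9T\}$. Lemma 2.1 with $\ell=\rho^{\beta_j}/4$ and Proposition 2.3(b) give
$$\Theta\lesssim T^{d_j\alpha}R^\sigma\rho^{-\beta_j/2}(\rho/T)^{1/2}\lesssim R^\sigma T^{d_j\alpha-\beta_j/2}.$$
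This is at most $(RT)^\sigma$, by (4.2) with $\ell=T^{\beta_j}$.

(c) Under (H) there remains $U=\{r\le r_2\}$, for which $|V|\lesssim T^N$. Lemma 2.1 with $\ell=1$ and Proposition 2.3(b) give
$$\|\mathbf 1_{\{r\le r_2\}}\Pi_{\lambda,T}\|_{2\to q}\lesssim\lambda^{\sigma+\varepsilon}T^{-1/2}. \tag{4.3}$$
Hence $\Theta\lesssim(RT)^{\sigma+\varepsilon}$. ∎

**Lemma 4.3.** *Under the hypotheses of Theorem 4.1, $\sum_k\mathcal F_k^{\rm off}$ is bounded on $L^q$, uniformly in $R$.*

*Proof.* Fix $j$. Partition $M\setminus E_j$ into the sets $V(r_2)=\{r\le2r_2\}\setminus E_j$ and $V(\rho')=\{\rho'<r\le2\rho'\}\setminus E_j$ for $\rho'>r_2$. Then $|V(\rho')|\lesssim\rho'^D$.

The block $\mathbf 1_{A_j(\rho)}\mathcal F_k\mathbf 1_{V(\rho')}$ vanishes unless $T\ge(\rho\vee\rho')/2$. For each $k$ this leaves $O((k+1)^2)$ blocks. By (4.1) we may replace $\mathcal F_k$ in them by $G_k(\sqrt\Delta)$. Since $\|G_k\|_2\lesssim R^{-\delta}T^{-\delta-1/2}$, Proposition 3.1 and Hölder's inequality give
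$$\|\mathbf 1_{A_j(\rho)}G_k(\sqrt\Delta)\mathbf 1_{V(\rho')}\|_{q\to q}\lesssim R^{\sigma+\varepsilon-\delta}\,T^{-\delta-1/2}\rho^\gamma\rho'^{D\alpha}.$$
Take $\varepsilon<\delta-\sigma$ and put $\gamma'=\delta+1/2-D\alpha$. Because $D\le N$, the hypotheses on $\delta$ give $\gamma'\ge\gamma$ and $\gamma'>0$. Summing over $k$, we bound the $(\rho,\rho')$ block by
$$C\Big(\frac{\rho}{\rho\vee\rho'}\Big)^{\gamma'}\Big(\frac{\rho'}{\rho\vee\rho'}\Big)^{D\alpha}.$$
This matrix decays geometrically away from the diagonal, so it is bounded on $\ell^q$. ∎

## 5. The rotationally symmetric $\mathbb R^2\#\mathbb R^2$

Let $M$ be as in Theorem 1.4, scaled so that $a(0)=1$. Use the conformal coordinate $t=\int_0^xdx/a$ and write $a^2=1+W(t)$. Then $W\gtrsim t^n$ on $\mathbb R$, and $W\approx tW'\approx t^n$ on bounded intervals. For $u=\sum_mv_m(t)e^{im\theta}$, the equation $\Delta u=\lambda^2u$ reads
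$$v_m''+Q_mv_m=0,\qquad Q_m=\lambda^2W+\lambda^2-m^2 .$$
Fix $L$ with $\{r\le r_2\}\subset\{|t|\le L\}$. Let $\mathcal C=\{L<|t|<L'+1\}$, where $L'$ is a sufficiently large constant, and put $c_m=\|v_m\|_{L^2(L<|t|<L'+1)}$. The relevant scales are
$$w=\lambda^{-2/(n+2)},\qquad s_m=\max\{w,\ |1-m^2/\lambda^2|^{1/n}\}.$$
The scale $w$ is the one found by Christianson and Wunsch [CW] for local smoothing. Fix $C_1\ge8$ such that $|\lambda^2-m^2|\le\lambda^2W/2$ for $|t|\ge C_1s_m$.

**Lemma 5.1.** *Let $|m|\lesssim\lambda$ and $s=s_m$. Then*
$$|v_m(t)|\lesssim|t|^{-n/4}c_m\quad(C_1s\le|t|\le L'),\qquad\int_{|t|\le C_1s}|v_m|^2\lesssim s^{1-n/2}c_m^2 .$$

*Proof.* Take $c_m=1$ and drop the index $m$. For $C_1s\le|t|\le L'+1$ we have $Q\approx\lambda^2t^n$ and $|Q'|\lesssim Q^{3/2}$. Over this range
$$\int Q^{-1/4}|(Q^{-1/4})''|\,dt\lesssim\lambda^{-1}s^{-1-n/2}\le1 .$$
Use the transformation of Lemma 2.4 and Gronwall's inequality, starting from $|t|\in[L',L'+1]$. This gives $|v|\lesssim|t|^{-n/4}$ and $|v'|\lesssim\lambda|t|^{n/4}$.

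Let $I=[-C_1s,C_1s]$. If $s=w$, then $|Q|\lesssim w^{-2}$ on $I$, and the second bound follows by rescaling the equation. Otherwise $|Q(0)|=\lambda^2s^n$. Integrate over $I$ the identities
$$\big(t|v'|^2+tQ|v|^2\big)'=|v'|^2+(Q+tQ')|v|^2,\qquad(\operatorname{Re}\bar vv')'=|v'|^2-Q|v|^2 .$$
All boundary terms are $O(\lambda^2s^{1+n/2})$. If $Q(0)>0$, the first identity suffices, since $Q+tQ'\ge\lambda^2s^n$. If $Q(0)<0$, add $1+c$ times the second identity, with $c>0$ small. The coefficient of $|v|^2$ is then
$$tQ'-cQ=\lambda^2(tW'-cW)+c\lambda^2s^n\ge c\lambda^2s^n. \qquad∎$$

**Proposition 5.2.** *If $\Delta u=\lambda^2u$ on $M$ and $q\ge2n+2$, then*
$$\|u\|_{L^q(|t|\le L)}\lesssim\lambda^{1/2-2/q}\log\lambda\,\|u\|_{L^2(\mathcal C)}.$$

*Proof.* Normalise the last norm to be $1$. If $|m|$ exceeds a large multiple of $\lambda$, then $Q_m\le-m^2/2$ for $|t|\le L+2$. As in Section 3, such modes are $O(e^{-c|m|})$ for $|t|\le L$, and we discard them.

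Let $s$ run through the $O(\log\lambda)$ values $w,2w,4w,\dots$ up to a constant. Let $u_s$ and $u_{\le s}$ be the sums of the modes with $s/2<s_m\le s$ and with $s_m\le s$, respectively. Then
$$\|u\|_{L^q(|t|\le L)}\le\sum_s\Big(\|u_s\|_{L^q(|t|\le s)}+\|u_{\le s}\|_{L^q(s/2\le|t|\le s)}\Big).$$
Let $U$ be $u_s$ or $u_{\le s}$. By Lemma 5.1, the mean of $|U|^2$ is $O(s^{-n/2})$ on the enlarged strip $\{|t|\le2s\}$ or $\{s/4\le|t|\le2s\}$, respectively. We claim that the corresponding term of the sum is
$$\lesssim\lambda^{1/2-2/q}s^{1/2-(n+1)/q}. \tag{5.1}$$
The exponent of $s$ is non-negative, so this proves the proposition.

If $s$ is bounded below, (5.1) is (S2) for the Helmholtz equation. Let $s$ be small. All modes of $U$ satisfy $\big||m|-\lambda\big|\le\lambda s^n$, and by symmetry we may suppose $m>0$. Lift $e^{-i\lambda\theta}U$ to $\theta\in\mathbb R$ and put
$$x_1=t/s,\qquad x_2=s^{n/2-1}\theta,\qquad h=\lambda^{-1}s^{-1-n/2}\le1 .$$
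The lifted function is annihilated by
$$(hD_1)^2+2hD_2+s^n(hD_2)^2-s^{-n}W(sx_1).$$
The coefficients are uniformly smooth. The frequency $hD_2$ is confined to $[-1,1]$, and then $hD_1$ is confined to a bounded set by ellipticity. There the characteristic curves are uniformly close to parabolas. After a cutoff to a unit box, (S2) therefore applies with uniform constants.

The modulus of the lifted function is periodic in $x_2$, with period at most $2\pi$. So its means over unit boxes and over strips are comparable. The term in question is thus $\lesssim s^{1/q}h^{-(1/2-2/q)}s^{-n/4}$, which is (5.1). ∎

*Proof of the upper bound in Theorem 1.4.* Apply Proposition 5.2 to the solutions $u_\lambda^+-u_\lambda^-$ of Proposition 2.3(c), and integrate over an interval of length $1/T$. By the Cauchy–Schwarz inequality, (4.3) holds for $q\ge2n+2$. For these $q$ the proof of Lemma 4.2 gives
$$\|\mathbf 1_{\{r\le r_2\}}\mathcal F_k\|_{q\to q}\lesssim2^{k(2\alpha-1/2-\delta+\varepsilon)} .$$
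At $q=2n+2$ we have $2\alpha-1/2=(1-1/n)\alpha$. Interpolate with $q=2$ and sum in $k$. This bounds $\mathbf 1_{\{r\le r_2\}}S_R^\delta$ whenever $\delta$ exceeds the asserted index. That index is at least $\sigma$, so Theorem 4.1 covers $\{r>r_2\}$. ∎

# Part 2. Counterexamples and sharpness

## 6. Counterexamples for the Bochner–Riesz means

Throughout this section we assume (1.2) for some $p\ne2$, and hence for $p'$. By transplantation [KST], the Euclidean means of order $\delta$ are bounded on $L^p(\mathbb R^N)$. Herz's necessary condition [H] then gives $\delta>N\alpha-1/2$. Propositions 6.2–6.4 supply the remaining lower bounds in Theorems 1.2 and 1.4.

**Lemma 6.1.** *There is $J$ such that, for large $E$, $0<\eta\le E/2$ and $H\in C_c^\infty(-1,1)$,*
$$\|H((\Delta-E)/\eta)\|_{p\to p}\lesssim(E/\eta)^\delta\|H\|_{C^J}.$$

*Proof.* Put $\phi(x)=H((x-E)/\eta)$. As in [CHSY, Section 7], write
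$$\phi(x)=\frac1{\Gamma(\delta+1)}\int\phi^{(\delta+1)}(s)(s-x)_+^\delta\,ds .$$
The Weyl derivative $\phi^{(\delta+1)}$ vanishes for $s>3E/2$ and has $L^1$ norm $\lesssim\eta^{-\delta}\|H\|_{C^J}$. Multiply by $\chi(x/E)$, with $\chi$ as in Section 4. This leaves $\phi$ unchanged and removes the range $s<E/4$. Now apply (1.2) and (2.1). ∎

### 6.1. Unequal ends

The obstruction is the one found in [CHSY]. On a manifold, transmission between the ends is supplied by unique continuation. For the general relation between summability and resolvent growth, see [HS].

**Proposition 6.2.** *We have $\delta\ge(D-d)\alpha$.*

*Proof.* We may suppose that $p<2$ and $d_1=d<d_2=D$. Fix a large $\lambda$ and let $z=\lambda^2+i\kappa$ with $\kappa\downarrow0$. Decompose $(x-z)^{-1}$ dyadically in $|x-\lambda^2|$. Lemma 6.1 for the pieces near $\lambda^2$, and (2.1) for the others, give
$$\|(\Delta-z)^{-1}\|_{p\to p}\lesssim\kappa^{-1-\delta}. \tag{6.1}$$

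On $E_1$ take a solution $v$ of (2.2) with $\mu=0$ and $\operatorname{Im}(\bar vv')\ne0$. Both $v$ and $v'$ are bounded. Let $u^{\rm in}$ be $r^{-(d-1)/2}v$, cut off smoothly near $r=r_0$ and extended by zero. Then $f=(\Delta-\lambda^2)u^{\rm in}$ belongs to $C_c^\infty(E_1)$. Green's formula gives $\operatorname{Im}\langle u^{\rm in},f\rangle\ne0$. Conjugating $v$ if necessary, we make this number negative.

By Section 2.2 and elliptic regularity, $(\Delta-z)^{-1}f$ converges locally in $C^\infty$, along a sequence, to some $u^{\rm out}$. It satisfies $\operatorname{Im}\langle u^{\rm out},f\rangle\ge0$. Thus $u^{\rm in}-u^{\rm out}$ is a non-zero solution of $\Delta u=\lambda^2u$ on $M$. By unique continuation, some mode $\mu$ of $u^{\rm out}$ on $E_2$ is non-zero.

Let $v_\kappa$ be the same mode of $(\Delta-z)^{-1}f$, and put $\mathcal E=|v_\kappa'|^2+\xi^2|v_\kappa|^2$. For a large fixed $b$ and $r\ge b$,
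$$|\mathcal E'|\lesssim(r^{-1-2\beta_2}+r^{-2}+\kappa)\mathcal E .$$
Hence $\mathcal E\approx1$ on $[b,1/\kappa]$, along the sequence. The equation has bounded coefficients, so $\int_I|v_\kappa|^p\gtrsim1$ on each unit subinterval $I$. Projecting onto $e_\mu$, we conclude that
$$\|(\Delta-z)^{-1}f\|_{L^p(E_2)}\gtrsim\kappa^{-1/2-D\alpha}.$$

Finally put $u_\kappa=\psi(\kappa r)u^{\rm in}-(\Delta-z)^{-1}f$, where $\psi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Then
$$(\Delta-z)u_\kappa=[\Delta,\psi(\kappa r)]u^{\rm in}-i\kappa\psi(\kappa r)u^{\rm in}.$$
This function is $O(\kappa r^{-(d-1)/2})$ and is supported in $E_1\cap\{r\lesssim1/\kappa\}$. Its $L^p$ norm is therefore $\lesssim\kappa^{1/2-d\alpha}$. By (6.1),
$$\kappa^{-1/2-D\alpha}\lesssim\kappa^{-1/2-\delta-d\alpha}.$$
Let $\kappa\to0$. ∎

### 6.2. An unstable closed geodesic

**Proposition 6.3.** *Under the hypothesis of Theorem 1.2(iii), $\delta\ge(N-1)\alpha/2$.*

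*Proof.* Let $\Gamma$ be the geodesic and $-\nu^2$ the curvature. The stable Jacobi fields are $e^{-\nu t}$ times parallel normal fields. So the local weak stable manifold of $\Gamma$, which is smooth and Lagrangian, is the graph of a closed one-form $dS$ over a tube around $\Gamma$.

The field $Z=\nabla S$ has unit length. Along $\Gamma$ we have $\nabla Z=-\nu\,\mathrm{Id}$ on the normal bundle. Shrink the tube so that $\|\nabla Z\|\le\nu+\varepsilon$ and the flow of $Z$ contracts the distance to $\Gamma$ at rate at least $\nu-\varepsilon$. If $\lambda$ is a multiple of $2\pi/|\Gamma|$, then $e^{i\lambda S}$ is single-valued.

Fix a smooth $b_0$ supported in the tube with $\|b_0\|_2=1$, and solve
$$\partial_tb+Zb+\tfrac12(\operatorname{div}Z)b=0 .$$
Then $\|b_t\|_2=1$ and $|\operatorname{supp}b_t|\lesssim e^{-(N-1)(\nu-\varepsilon)t}$. Differentiating the equation gives
$$\tfrac{d}{dt}\|\nabla^ib_t\|_2\le i(\nu+\varepsilon)\|\nabla^ib_t\|_2+C\|b_t\|_{H^{i-1}},\qquad i=1,2 .$$
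Hence $\|b_t\|_{H^2}\lesssim e^{2(\nu+\varepsilon)t}$.

The function $u_t=e^{i\lambda(S-t/2)}b_t$ satisfies $\|(i\partial_t-\Delta/2\lambda)u_t\|_2=\|\Delta b_t\|_2/2\lambda$. Choose $t$ with $e^{2(\nu+2\varepsilon)t}=\lambda$. By Duhamel's formula, $\|e^{-it\Delta/2\lambda}u_0-u_t\|_2\to0$ as $\lambda\to\infty$.

Also $\|(\Delta-\lambda^2)u_0\|_2\lesssim\lambda$. Take $H\in C_c^\infty(-1,1)$ equal to $1$ near $0$ and a large constant $B$. Then
$$u=H\Big(\frac{\Delta-\lambda^2}{B\lambda}\Big)e^{-it\Delta/2\lambda}u_0$$
satisfies $\|u-u_t\|_2\le1/2$. Let $q=\max(p,p')$. By Hölder's inequality and Lemma 6.1,
$$\tfrac12\le|\operatorname{supp}b_t|^\alpha\|u\|_q\lesssim\lambda^{-\frac{N-1}{2}\frac{\nu-\varepsilon}{\nu+2\varepsilon}\alpha}\,\lambda^\delta(\log\lambda)^J .$$
Let $\lambda\to\infty$ and then $\varepsilon\to0$. ∎

### 6.3. A neck of finite type

**Proposition 6.4.** *On the surfaces of Theorem 1.4, $\delta\ge(1-1/n)\alpha$.*

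*Proof.* Suppose $p<2$. For a large integer $m$ put
$$w=m^{-2/(n+2)},\qquad T=mw^2=w^{1-n/2}.$$
Following [CW], take $f=w^{-1/2}\phi(t/w)e^{im\theta}$ with a fixed bump function $\phi$. Then
$$\|f\|_2\approx1,\qquad\|f\|_p\approx w^\alpha,\qquad\|(\Delta-m^2)f\|_2\lesssim w^{-2}.$$
With $H$ as above and $B$ large, set
$$u(\tau)=e^{i\tau w^2\Delta}H\big(w^2(\Delta-m^2)/B\big)f .$$
Then $\|u(\tau)\|_2\approx1$. Since $m^2w^2=w^{-n}$, Lemma 6.1 gives
$$\|u(\tau)\|_p\lesssim m^{C\varepsilon}w^{\alpha-n\delta},\qquad0\le\tau\le m^{2\varepsilon}. \tag{6.2}$$

Represent $u(\tau)$ by Proposition 2.3(c), with $g=f$. Only the range $|\lambda-m|\lesssim1/T$ contributes, and there $s_m\approx w$. The solutions $u_\lambda=u_\lambda^+-u_\lambda^-$ consist of the single mode $m$. The numbers $c(\lambda)=\|u_\lambda\|_{L^2(\mathcal C)}$ satisfy $\int c(\lambda)^2d\lambda\lesssim m^\varepsilon$. Lemmas 5.1 and 2.4 give
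$$\|u_\lambda\|^2_{L^2(|t|\le L)}\lesssim T\log m\;c(\lambda)^2,\qquad|u_\lambda|\lesssim r^{-1/2}c(\lambda)\quad(|t|>L).$$

The map $\lambda\mapsto w^2\lambda^2$ has derivative comparable to $T$. So the first bound and Plancherel's theorem give
$$\int\|u(\tau)\|^2_{L^2(|t|\le L)}d\tau\lesssim m^\varepsilon\log m .$$
We can therefore choose $\tau\in[0,m^{2\varepsilon}]$ with $\|u(\tau)\|_{L^2(|t|\le L)}=o(1)$.

The second bound gives $|u(\tau)|\lesssim m^{\varepsilon/2}(rT)^{-1/2}$ for $|t|>L$. Thus the set $\{|t|>L,\ r\le m^{-2\varepsilon}T\}$ also carries $L^2$ mass $o(1)$. On the rest of $M$ we have $|u(\tau)|\lesssim m^{2\varepsilon}/T$. It follows that
$$1\lesssim(m^{2\varepsilon}/T)^{2-p}\|u(\tau)\|_p^p,$$
that is, $\|u(\tau)\|_p\gtrsim m^{-C\varepsilon}w^{(2-n)\alpha}$. Compare this with (6.2), and let $m\to\infty$ and then $\varepsilon\to0$. We obtain $n\delta\ge(n-1)\alpha$. ∎

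This completes the proofs of Theorems 1.1–1.4.

## 7. A Hörmander-type spectral multiplier theorem

Question Q4 of [CHSY] asks for a multiplier theorem in terms of $W^{s,2}$, with half a derivative less than in their $W^{s,1}$ result. At high energy this holds on the manifold itself.

**Corollary 7.1.** *Let $M$ be mildly trapping and $1\le p\le\infty$. Let $\delta_*$ be the right side of (1.4). If $s>\delta_*+1/2$ and $\operatorname{supp}F\subset[1/4,1]$, then*
$$\sup_{R\ge8\lambda_0}\|F(\Delta/R^2)\|_{p\to p}\lesssim\|F\|_{W^{s,2}} .$$
*The threshold is sharp whenever (1.4) holds, in particular when $D-d\ge(N-1)/2$.*

*Proof.* The case $p=2$ is the Sobolev embedding. Otherwise apply Theorem 4.1 to $F(x^2)$ with $\delta=s-1/2$, and use $W^{s,2}\subset B^s_{2,\infty}$ and duality. Conversely, $(1-x)_+^\delta$ lies locally in $W^{s,2}$ when $\delta>s-1/2$. By (2.1), a smaller threshold would therefore lower the critical index. ∎

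## 8. Open problems

**Q1. Product ends.** An end $\mathbb R^d\times Y$ with $\dim Y>0$ contains arbitrarily slow geodesics and violates (H). What is the critical index when the junction is as unstable as possible?

**Q2. Round necks.** Let $N\ge3$ and $D-d<(N-1)/2$. For a rotationally symmetric manifold with a non-degenerate neck, Theorem 1.2 determines $\delta_{\rm cr}(p)$ when $\alpha\ge1/(N+1)$. The remaining range is open.

**Q3. Endpoints.** We have not decided what happens on the line $\delta=(N-1)\alpha/2$ in Theorem 1.2, or on the line $\delta=(1-1/n)\alpha$ in Theorem 1.4.
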